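\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Regularity and linear syzygies]{Castelnuovo-Mumford regularity of quadratic ideals with linear syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Castelnuovo-Mumford regularity, linear syzygies, $2K_2$-free graph, binomial ideal, prime ideal, Veronese module.}
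\subjclass[2020]{13D02, 13F55, 13F65, 05E40.}

\begin{abstract}
The edge ideal of a graph has linear first syzygies exactly when the graph is $2K_2$-free. The regularity of such ideals is unbounded, but it is at most logarithmic in the number $N$ of variables. Constantinescu, Kahle and Varbaro asked whether the regularity of an arbitrary quadratic ideal with linear syzygies can be proportional to $N$. We show that it can exceed every polynomial in $N$.

For each $p\geq 1$ and over every field, we construct ideals generated by quadratic monomials and binomials whose resolutions are linear for $p$ steps and whose regularity is at least $2^{cN^{1/p}}$, where $c>0$ depends only on $p$. The large degree occurs at the first nonlinear step. We also construct prime ideals with $p$ linear steps and regularity at least $2^{N^{\varepsilon}}$, where $\varepsilon>0$ depends only on $p$. The proofs combine a chain of squaring maps between projective spaces with a Veronese construction performed separately in each factor.
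\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A basic question about a homogeneous ideal $I$ in a polynomial ring $R=\kk[z_1,\ldots,z_N]$ is how far the first steps of its minimal free resolution control the later ones. For a finitely generated graded $R$-module $M$, write
\[
t_i(M):=\max\{j\colon \Tor_i^R(M,\kk)_j\neq 0\}
\quad\text{and}\quad
\reg(M):=\max_i\,(t_i(M)-i).
\]
The second number is the Castelnuovo-Mumford regularity of $M$. If $I$ contains no linear form, then $R/I$ is said to satisfy \emph{property $N_p$} when $t_i(R/I)\leq i+1$ for $1\leq i\leq p$. Thus $N_1$ says that $I$ is generated by quadrics, and $N_2$ says in addition that the syzygies of these quadrics are generated by linear ones.

For squarefree monomial ideals this is a question about graphs. The edge ideal of a graph $G$ satisfies $N_2$ if and only if $G$ is $2K_2$-free, that is, has induced matching number at most one. More generally, it satisfies $N_p$ if and only if the complement of $G$ has no induced cycle of length between $4$ and $p+2$~\cite{EGHP}. B\i y\i ko\u{g}lu and Civan~\cite{BC} deduced from a theorem of Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS} that $2K_2$-free graphs can have arbitrarily large regularity; see also~\cite{CKV1}. Constantinescu, Kahle and Varbaro~\cite{CKV2} extended this to property $N_p$ for every $p$. Such examples necessarily have very many vertices. Indeed, Dao, Huneke and Schweig~\cite{DHS} proved that
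\begin{equation}\label{eq:DHS}
\reg(R/I)\leq \log_{\frac{p+3}{2}}\Big(\frac{N-1}{p}\Big)+2
\end{equation}
for every edge ideal satisfying $N_p$ with $p\geq 2$.

It is natural to ask how much of this smallness is due to the linearity of the syzygies. Without that assumption, an ideal generated by quadrics can have regularity doubly exponential in $N$~\cite{MM,BS,Koh}. In those examples, however, the large degree is already present in $t_2(R/I)$, so they do not satisfy $N_2$. The regularity is known to be controlled by the first half of the resolution~\cite{Mc}, and there are strong bounds under $N_p$ when $\dim R/I\leq 1$~\cite{EHU}. Ullery~\cite{U} constructed ideals with any prescribed number of linear steps followed by an arbitrarily large jump, but these need many variables. Avramov, Conca and Iyengar~\cite[Section 6]{ACI} gave Koszul algebras satisfying $N_p$ whose regularity grows like $N^{1/p}$, and we know of no faster growth in the literature for $p\geq 2$. This led to the following question.

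\begin{problem}[{\cite[Question 1.1]{CKV2}}]\label{prob:CKV}
Is there a family of quadratically generated ideals $I_N\subset R=\kk[z_1,\ldots,z_N]$ with linear syzygies such that $\lim_{N\to\infty}\reg(R/I_N)/N>0$?
\end{problem}

By~\eqref{eq:DHS}, such a family cannot consist of edge ideals. We answer the question affirmatively, with regularity exponential in a power of $N$ and with any prescribed number of linear steps. It suffices to allow differences of two monomials among the generators.

\begin{theorem}\label{thm:binomial}
Let $\kk$ be a field, and let $p$ and $n$ be positive integers with $2^n\geq 4p$. There are a polynomial ring $R$ over $\kk$ in at most $\big(2^{5p+13}(n+1)\big)^p$ variables and an ideal $I\subset R$, generated by quadratic monomials and differences of quadratic monomials, such that $R/I$ satisfies $N_p$ and
\[
\reg(R/I)\geq t_{p+1}(R/I)-(p+1)\geq 2^{n-1}.
\]
In particular, for each $p$ there is a constant $c>0$ such that, for all sufficiently large $N$, some ideal of this kind in $N$ variables satisfies $N_p$ and has $\reg(R/I)\geq 2^{cN^{1/p}}$.
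\end{theorem}

Thus a linearly presented ideal of quadrics can have regularity $2^{c\sqrt N}$, whereas the regularity of a linearly presented edge ideal is $O(\log N)$. The ideals of Theorem~\ref{thm:binomial} are not radical, but this is not the cause of the large regularity.

\begin{theorem}\label{thm:prime}
For each $p\geq 1$ there is a constant $\varepsilon>0$ with the following property. For every field $\kk$ and all sufficiently large $N$, there is a homogeneous prime ideal $\mathfrak p\subset R=\kk[z_1,\ldots,z_N]$ such that $R/\mathfrak p$ satisfies $N_p$ and $\reg(R/\mathfrak p)\geq 2^{N^{\varepsilon}}$.
\end{theorem}

Both theorems are deduced from a statement about modules, in which the number of variables is linear in $n$ and the number of generators does not depend on $n$.

\begin{theorem}\label{thm:module}
Let $\kk$, $p$ and $n$ be as in Theorem~\ref{thm:binomial}. There is a graded module $M$ over a polynomial ring $T$ in $(n+1)\binom{5p}{p}$ variables, generated by $\binom{12p-1}{p}$ elements of degree zero, such that
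\[
t_i(M)\leq 2i\quad\text{for } 0\leq i\leq p,
\qquad\text{and}\qquad
t_{p+1}(M)\geq 2^n+2.
\]
\end{theorem}

The construction starts from a fixed module whose resolution is linear for $p$ steps and then has a jump. Pulling it back along $x_i\mapsto x_i^{2^n}$ multiplies the jump by $2^n$. To encode this pull-back by equations of small degree, we factor the map into $n$ squarings and attach a block of variables to each vertex of a path of length $n$. Repeated squaring is a classical source of large degrees, and the difficulty is to keep those degrees out of the first $p$ steps. The equations define a smooth subvariety of a product of projective spaces, so their unwanted syzygies lie in multidegrees where some block has small positive degree. We discard all such multidegrees by taking a Veronese subring \emph{separately in each block}, which multiplies the number of variables only by a constant.

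Several ingredients come from earlier work. Complexes that become exact after sheafification on a product of projective spaces are the virtual resolutions of Berkesch, Erman and Smith~\cite{BES}. The passage from a module to an ideal is the one used by Ullery~\cite{U}. The passage to a prime ideal uses the Rees-like algebras and the step-by-step homogenization of McCullough and Peeva~\cite{MP}. We also need Green's vanishing theorem for Veronese modules~\cite{G}, in the characteristic-free form of Bruns, Conca and R\"omer~\cite{BCR}. We include proofs of the versions of the last three that we use.

{\it The organization of the paper:} Section~\ref{sect:prel} fixes notation and collects the standard tools. In Section~\ref{sect:chain} we build a complex from a chain of squaring maps and determine its homology in the relevant multidegrees. Section~\ref{sect:veronese} treats the blockwise Veronese module and proves Theorem~\ref{thm:module}. Theorems~\ref{thm:binomial} and~\ref{thm:prime} are proved in Sections~\ref{sect:binomial} and~\ref{sect:prime}, and Section~\ref{sect:concl} lists some open problems.

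\section{Preliminaries}\label{sect:prel}

The field $\kk$ is arbitrary, and $\N=\{0,1,2,\ldots\}$. Modules are graded and finitely generated. Polynomial rings are standard graded unless other degrees are specified. For undefined terms we refer to~\cite{E}.

{\bf Graded modules:}
We write $t_i^R(M)$ when the ring has to be specified, and we put $t_i(M)=-\infty$ if $\Tor_i^R(M,\kk)=0$. Since $\Tor$ is computed by the Koszul complex, $\Tor_i^R(M,\kk)_j$ depends only on the truncation $M_{\geq j-i-1}$.

Suppose that $R=T[y_1,\ldots,y_g]$, where each $y_j$ has degree $e$, and that $L$ is a $T$-module on which the $y_j$ act as zero. Then
\begin{equation}\label{eq:exterior}
\Tor_i^R(L,\kk)\cong\bigoplus_{s=0}^{i}\Tor_{i-s}^T(L,\kk)\otimes_{\kk}\textstyle\bigwedge^s\big(\kk(-e)^g\big).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $M$ be a module over a polynomial ring.
\begin{itemize}
\item[$(i)$] If $G_p\to\cdots\to G_0\to M\to 0$ is an exact sequence of graded modules, then $t_i(M)\leq\max_{0\leq j\leq i}t_{i-j}(G_j)$ for $0\leq i\leq p$.
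\item[$(ii)$] For all $i$ and $s$, we have $t_i(M_{\geq s})\leq\max\{t_i(M),\,i+s\}$ and $t_i(M)\leq\max\{t_i(M_{\geq s}),\,i+s-1\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $(i)$, split the sequence into short exact sequences and use the long exact sequences of $\Tor$. For $(ii)$, note that $M/M_{\geq s}$ vanishes in degrees $\geq s$, so that $t_i(M/M_{\geq s})\leq i+s-1$ for all $i$. Now use the long exact sequence associated with $M_{\geq s}\subset M$.
\end{proof}

{\bf Veronese modules:}
Let $S$ be a polynomial ring with homogeneous maximal ideal $\mm$, and let $c\geq 1$. For an $S$-module $W$ and $e\in\Z$, we set
\[
W^{(c,e)}:=\bigoplus_{t\in\Z}W_{ct+e}.
\]
This is a graded module over the polynomial ring $\Sym(S_c)$, with $W_{ct+e}$ in degree $t$. The functor $W\mapsto W^{(c,e)}$ is exact. We abbreviate $W^{(c,0)}$ to $W^{(c)}$. The next bound does not depend on the number of variables of $S$.

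\begin{lemma}[\cite{G,BCR}]\label{lem:green}
We have $\Tor_i^{\Sym(S_c)}(S^{(c,e)},\kk)_t=0$ whenever $ct+e\geq (i+1)c+i$.
\end{lemma}
\begin{proof}
Let $K$ be the Koszul complex over $S$ on the monomials of degree $c$, with $K_i$ generated in degree $ic$. Denote its cycles by $Z_i$ and its homology by $H_i$. The group in question is $(H_i)_{ct+e}$. We claim that $\reg(Z_i)\leq i(c+1)$. Since $\mm^c$ annihilates $H_i$, the claim for $Z_i$ implies that $H_i$ vanishes in degrees $\geq i(c+1)+c$, as required.

We use induction on the number of variables and on $i$. The claim is clear if $S=\kk$ or $i=0$. Otherwise let $y$ be a variable, and let $\overline Z_i$ be the module of $i$-cycles of $K/yK$. The complex $K/yK$ is the tensor product of the corresponding complex for $S/(y)$ with an exterior algebra that is generated in degree $c$ and has zero differential. Hence $\reg(\overline Z_i)\leq i(c+1)$ by induction. Multiplication by $y$ on $K$ gives an exact sequence
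\[
0\to Z_i/yZ_i\to\overline Z_i\to H_{i-1}(-1),
\]
whose last term vanishes in degrees $\geq i(c+1)$ by induction. It follows that $\reg(Z_i/yZ_i)\leq i(c+1)$. As $y$ is a nonzerodivisor on $Z_i$, we have $\reg(Z_i)=\reg(Z_i/yZ_i)$.
\end{proof}

{\bf Eagon-Northcott complexes:}
Consider a $2\times(p+1)$ matrix over a multigraded ring, with the entries of the first row homogeneous of degree $\alpha$ and those of the second row homogeneous of degree $\beta$. Its Eagon-Northcott complex $E$ is a complex of graded free modules of length $p$ with the following properties; see~\cite[Appendix A2.6]{E}.
\begin{itemize}
\item[$(i)$] $E_0$ is the ring, and $H_0(E)$ is its quotient by the $2\times 2$ minors.
\item[$(ii)$] For $1\leq j\leq p$, every basis element of $E_j$ has degree $u\alpha+v\beta$ for some $u,v\geq 1$ with $u+v=j+1$. In particular, $u,v\leq p$.
\item[$(iii)$] The construction commutes with base change. On a smooth variety on which the minors define a subscheme of codimension $p$, the corresponding complex of sheaves resolves the structure sheaf of that subscheme.
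\end{itemize}

\section{Chains of squaring maps}\label{sect:chain}

In this section and the next two, $p$ and $n$ are positive integers with $2^n\geq 4p$. We put
\[
q:=4p,\qquad m:=11p,\qquad P:=\kk[x_0,\ldots,x_p].
\]

We first describe the module that carries the initial jump. Let $Q$ be the graded $\kk$-dual of $P/(x_0,\ldots,x_p)^m$, shifted so that it is generated in degree zero. It has a basis of inverse monomials $x^{-a}$, where $a\in\N^{p+1}$ and $|a|\leq m-1$. The element $x^{-a}$ has degree $m-1-|a|$, and a variable sends it to another inverse monomial or to zero. In particular, $\dim_\kk Q_0=\binom{12p-1}{p}$.

The ideal $(x_0,\ldots,x_p)^m$ has a linear resolution of length $p$, and $Q$ is a shift of the canonical module of the quotient by this ideal. Dualizing, and using $m+p=3q$, we obtain a free resolution
\begin{equation}\label{eq:seed}
0\to P(-3q)\to P(-p)^{\beta_p}\to\cdots\to P(-1)^{\beta_1}\to P^{\beta_0}\to Q\to 0.
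\end{equation}
Let $C$ denote its linear part $P(-p)^{\beta_p}\to\cdots\to P^{\beta_0}$. Thus $H_0(C)=Q$, and $H_i(C)=0$ for $1\leq i\leq p-1$.

For $r\geq 1$, a superscript $[r]$ denotes base change along the flat map $P\to P$, $x_i\mapsto x_i^r$. This operation is exact and sends $P(-j)$ to $P(-rj)$. Therefore
\begin{equation}\label{eq:frob}
H_0(C^{[r]})=Q^{[r]}\quad\text{and}\quad H_i(C^{[r]})=0\quad\text{for }1\leq i\leq p-1.
\end{equation}

Now take copies $P_k=\kk[x_{k,0},\ldots,x_{k,p}]$ of $P$ for $0\leq k\leq n$, which we call \emph{blocks}. The ring $B:=P_0\otimes_\kk\cdots\otimes_\kk P_n$ is $\Z^{n+1}$-graded by the degrees in the individual blocks. For $1\leq k\leq n$, let $J_k\subset B$ be the ideal of $2\times 2$ minors of the matrix
\[
\begin{pmatrix}
x_{k-1,0}^2 & x_{k-1,1}^2 & \cdots & x_{k-1,p}^2\\
x_{k,0} & x_{k,1} & \cdots & x_{k,p}
\end{pmatrix},
\]
and let $E^k$ be the Eagon-Northcott complex of this matrix over $B$. We regard $Q$ and $C$ as being defined over the last block $P_n$.

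\begin{definition}
We set
\[
F:=(E^1\otimes_B\cdots\otimes_B E^n)\otimes_{P_n}C
\]
and
\[
Y:=H_0(F)=B/(J_1+\cdots+J_n)\otimes_{P_n}Q.
\]
\end{definition}

\begin{lemma}\label{lem:twists}
Every basis element of $F_j$ has a multidegree $a\in\N^{n+1}$ with at most $2j$ nonzero coordinates, and $a_k\leq 3p$ for all $k$.
\end{lemma}
\begin{proof}
A basis element of $E^k$ in positive homological degree has degree at most $2p$ in block $k-1$, at most $p$ in block $k$, and zero in the other blocks. A basis element of $C_i$ has degree $i\leq p$ in block $n$ and zero elsewhere. A basis element of $F_j$ is a tensor product of basis elements of the factors, at most $j$ of which have positive homological degree. Both assertions follow.
\end{proof}

We do not claim that $F$ is exact. We only need its strands in the multidegrees divisible by $q$.

\begin{proposition}\label{prop:exact}
Let $b=(b_0,\ldots,b_n)\in\N^{n+1}$.
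\begin{itemize}
\item[$(i)$] $H_i(F)_{qb}=0$ for $1\leq i\leq p-1$.
\item[$(ii)$] If every $b_k$ is positive, then the substitution $x_{k,i}\mapsto x_i^{2^k}$ induces an isomorphism
\[
Y_{qb}\cong \big(Q^{[2^n]}\big)_{d(b)},\qquad\text{where}\quad d(b):=q\sum_{k=0}^n2^kb_k.
\]
\end{itemize}
\end{proposition}
\begin{proof}
We consider two cases.

{\it Case $1$.} Every $b_k$ is positive. Let $X=(\PP^p)^{n+1}$, with multihomogeneous coordinate ring $B$, and write a tilde for sheafification on $X$. Put $\Gamma_0:=X$, and let $\Gamma_k\subset X$ be the subscheme defined by $J_1+\cdots+J_k$.

The morphism $\varphi\colon\PP^p\to\PP^p$ that squares each coordinate is defined everywhere, and the minors in $J_k$ cut out its graph in the factors $k-1$ and $k$. Hence forgetting the factors $1,\ldots,k$ identifies $\Gamma_k$ with $(\PP^p)^{n+1-k}$. In particular, $\Gamma_{k-1}$ is smooth, and $\Gamma_k$ has codimension $p$ in it. Thus $\widetilde E^k\otimes\OO_{\Gamma_{k-1}}$ resolves $\OO_{\Gamma_k}$. By induction on $k$, the complex $\widetilde E^1\otimes\cdots\otimes\widetilde E^n$ resolves the structure sheaf of
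\[
\Gamma:=\Gamma_n=\{(x,\varphi(x),\ldots,\varphi^n(x))\colon x\in\PP^p\}\cong\PP^p.
\]
Since $\widetilde C$ is a bounded complex of locally free sheaves, the natural map
\begin{equation}\label{eq:qis}
\widetilde F(qb)\longrightarrow(\widetilde C\otimes\OO_\Gamma)(qb)
\end{equation}
is a quasi-isomorphism.

The terms on the left of~\eqref{eq:qis} are sums of line bundles $\OO_X(qb-a)$. By Lemma~\ref{lem:twists}, we have $qb_k-a_k\geq q-3p>0$ for all $k$. So these terms have no higher cohomology, and their global sections form the complex $F_{qb}$.

The $j$th term on the right is a sum of copies of $\OO_{\PP^p}(d(b)-2^nj)$. Here $d(b)\geq 2^nq$ and $j\leq p$. So these terms have no higher cohomology either, and their global sections form the complex $(C^{[2^n]})_{d(b)}$.

A quasi-isomorphism between bounded complexes of sheaves without higher cohomology induces a quasi-isomorphism on global sections. The induced map $F_{qb}\to(C^{[2^n]})_{d(b)}$ is given by the substitution in $(ii)$. Both assertions now follow from~\eqref{eq:frob}.

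The same argument applies to any interval of consecutive blocks. It also applies with $C$ replaced by a free module of rank one generated in degree zero, and in that case it shows that the strand has homology only in homological degree zero.

{\it Case $2$.} Some $b_k$ are zero. A summand $B(-a)$ of $F$ vanishes in multidegree $qb$ unless $a_k=0$ for all $k$ with $b_k=0$. Every basis element of $E^k$ in positive homological degree has positive degree in both of the blocks $k-1$ and $k$. Therefore, if $b_{k-1}=0$ or $b_k=0$, only the term $E^k_0$ of $E^k$ contributes to $F_{qb}$. Similarly, if $b_n=0$, only the term $C_0$ of $C$ contributes.

Decompose the set $\{k\colon b_k>0\}$ into maximal intervals of consecutive integers. By the previous paragraph, $F_{qb}$ is a tensor product over $\kk$ of complexes indexed by these intervals, with the vector space $Q_0$ as an additional factor if $b_n=0$. The factor of an interval $[k,l]$ with $l<n$ is a strand of $E^{k+1}\otimes\cdots\otimes E^l$, formed over $P_k\otimes\cdots\otimes P_l$. By Case~$1$, it has homology only in homological degree zero. The factor of an interval $[k,n]$, if there is one, is a strand of $E^{k+1}\otimes\cdots\otimes E^n\otimes C$. By Case~$1$, it has no homology in degrees $1,\ldots,p-1$. Assertion $(i)$ follows from the K\"unneth formula.
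\end{proof}

\section{Blockwise Veronese modules}\label{sect:veronese}

Let $T_k:=\Sym((P_k)_q)$. Its variables correspond to the $\binom{5p}{p}$ monomials of degree $q$ in block $k$. Put $T:=T_0\otimes_\kk\cdots\otimes_\kk T_n$.

\begin{definition}
The \emph{blockwise Veronese module} of $Y$ is the $T$-module
\[
M:=\bigoplus_{b\in\N^{n+1}}Y_{qb}.
\]
\end{definition}

This module is $\Z^{n+1}$-graded, with $Y_{qb}$ in multidegree $b$. The numbers $t_i(M)$ refer to the total degree $|b|=b_0+\cdots+b_n$. Since $Y$ is generated by $Q_0$ over $B$, the module $M$ is generated by $M_0=Q_0$ over $T$.

\begin{proposition}\label{prop:low}
We have $t_i(M)\leq 2i$ for $0\leq i\leq p$.
\end{proposition}
\begin{proof}
Set $G_j:=\bigoplus_{b\in\N^{n+1}}(F_j)_{qb}$. By Proposition~\ref{prop:exact}$(i)$, the sequence of $T$-modules
\[
G_p\to G_{p-1}\to\cdots\to G_0\to M\to 0
\]
is exact. In view of Lemma~\ref{lem:basic}$(i)$, it suffices to show that $t_i(G_j)\leq 2i+2j$ for $i\leq p$.

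The module $G_j$ is a direct sum of modules of the form
\[
U_a:=P_0^{(q,-a_0)}\otimes_\kk\cdots\otimes_\kk P_n^{(q,-a_n)},
\]
where $a$ is as in Lemma~\ref{lem:twists}. If $i\leq p$ and $t\geq i+2$, then
\[
qt-a_k\geq(i+1)q+(q-3p)\geq(i+1)q+i.
\]
Hence $t_i^{T_k}(P_k^{(q,-a_k)})\leq i+1$ by Lemma~\ref{lem:green}. Moreover, $P_k^{(q,0)}$ is generated in degree zero. Consequently, for $0\leq i\leq p$,
\[
t_i^{T_k}\big(P_k^{(q,-a_k)}\big)\leq
\begin{cases}
2i, & \text{if } a_k=0,\\
2i+1, & \text{if } a_k\neq 0.
\end{cases}
\]
By the K\"unneth formula, $\Tor_i^T(U_a,\kk)$ is the direct sum of the spaces $\bigotimes_k\Tor_{i_k}^{T_k}(P_k^{(q,-a_k)},\kk)$ with $i_0+\cdots+i_n=i$. At most $2j$ of the $a_k$ are nonzero, so $t_i(U_a)\leq 2i+2j$.
\end{proof}

We next locate the jump. It becomes visible when the degrees in the blocks $1,\ldots,n$ are all fixed to be one.

\begin{proposition}\label{prop:high}
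We have $t_{p+1}(M)\geq 2^n+2$.
\end{proposition}
\begin{proof}
Put $r:=2^n$ and $\tau:=r+2$, so that $\tau\geq p+3$. Consider the graded $T_0$-module
\[
M':=\bigoplus_{t\geq 0}M_{(t,1,\ldots,1)}.
\]
In the minimal multigraded $T$-free resolution of $M$, take the components whose last $n$ degrees all equal one. They form a $T_0$-free resolution of $M'$, to which a summand $T(-a)$ contributes copies of $T_0(-a_0)$. As $a_0\leq|a|$, it suffices to prove that $\Tor_{p+1}^{T_0}(M',\kk)_\tau\neq 0$.

Identify $P_0$ with $P$, and let
\[
d_0:=q(2+4+\cdots+2^n)=q(2r-2),\qquad W:=\big(Q^{[r]}\big)^{(q,d_0)}.
\]
The substitution in Proposition~\ref{prop:exact}$(ii)$ is $P_0$-linear, so it gives an isomorphism $M'_{\geq 1}\cong W_{\geq 1}$ of $T_0$-modules. Since $\tau-(p+1)-1\geq 1$, we get
\[
\Tor_{p+1}^{T_0}(M',\kk)_\tau\cong\Tor_{p+1}^{T_0}(W,\kk)_\tau.
\]

Apply the exact functors $(-)^{[r]}$ and $(-)^{(q,d_0)}$ to~\eqref{eq:seed}. We have $d_0-3qr=-q\tau$, so the result is an exact sequence
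\begin{equation}\label{eq:jump}
0\to P^{(q)}(-\tau)\to V_p\to\cdots\to V_0\to W\to 0,
\end{equation}
where $V_j$ is a sum of copies of $P^{(q,\,d_0-rj)}$. For $j\leq p$ we have $d_0-rj\geq p(7r-8)\geq 0$. If $i\leq p+1$, then $\tau\geq i+2$ and $q\geq i$, whence
\[
q\tau+d_0-rj\geq(i+1)q+i.
\]
Lemma~\ref{lem:green} therefore gives $\Tor_i^{T_0}(V_j,\kk)_\tau=0$ for all $i\leq p+1$ and $j\leq p$. Shifting dimensions along~\eqref{eq:jump}, we conclude that
\[
\Tor_{p+1}^{T_0}(W,\kk)_\tau\cong\Tor_0^{T_0}\big(P^{(q)}(-\tau),\kk\big)_\tau=\kk.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:module}}]
The ring $T$ has $(n+1)\binom{5p}{p}$ variables, and $M$ is generated by $Q_0$, which has dimension $\binom{12p-1}{p}$. The bounds on $t_i(M)$ are Propositions~\ref{prop:low} and~\ref{prop:high}.
\end{proof}

\section{Binomial ideals with linear syzygies}\label{sect:binomial}

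Let $S$ be a polynomial ring, and let $L$ be an $S$-module minimally generated by $g$ elements, all of degree $e\geq 1$. The \emph{idealization} $S\ltimes L$ is the ring $S\oplus L$ in which the product of any two elements of $L$ is zero. It is a quotient of $R=S[y_1,\ldots,y_g]$, where $y_j$ has degree $e$ and maps to the $j$th generator of $L$. We need the following comparison for $e=1$ here, as in~\cite{U}, and for $e=3$ in the next section.

\begin{lemma}\label{lem:idealization}
With this notation, the following hold for every $i\geq 0$.
\begin{itemize}
\item[$(i)$] $t_i^R(S\ltimes L)\leq\max\big(\{ei\}\cup\{t_{i-s}^S(L)+es\colon 0\leq s\leq i\}\big)$.
\item[$(ii)$] If $t_i^S(L)>e(i+1)$, then $t_i^R(S\ltimes L)\geq t_i^S(L)$.
\end{itemize}
\end{lemma}
\begin{proof}
There is an exact sequence $0\to L\to S\ltimes L\to S\to 0$ of $R$-modules, and the $y_j$ act as zero on $L$ and on $S$. By~\eqref{eq:exterior}, the space $\Tor_i^R(S,\kk)$ is concentrated in degree $ei$. Part $(i)$ follows from the long exact sequence and~\eqref{eq:exterior}.

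The kernel of $\Tor_i^R(L,\kk)\to\Tor_i^R(S\ltimes L,\kk)$ is a quotient of $\Tor_{i+1}^R(S,\kk)$, so it is concentrated in degree $e(i+1)$. Since $\Tor_i^S(L,\kk)$ is a summand of $\Tor_i^R(L,\kk)$, part $(ii)$ follows.
\end{proof}

We also record why the construction produces binomials. The variables of $T$ are taken to be the monomials of degree $q$ in the individual blocks.

\begin{lemma}\label{lem:basis}
The module $M$ has a homogeneous $\kk$-basis $\mathcal B$ such that every variable of $T$ maps $\mathcal B$ into $\mathcal B\cup\{0\}$.
\end{lemma}
\begin{proof}
The module $B\otimes_{P_n}Q$ has a basis $\mathcal A$ consisting of the products of a monomial in the blocks $0,\ldots,n-1$ with an inverse monomial of $Q$. Every monomial of $B$ maps $\mathcal A$ into $\mathcal A\cup\{0\}$. The ideals $J_k$ are generated by differences of monomials. Hence the kernel of $B\otimes_{P_n}Q\to Y$ is spanned by differences of elements of $\mathcal A\cup\{0\}$. It follows that the distinct nonzero images of the elements of $\mathcal A$ form a basis of $Y$. Let $\mathcal B$ consist of those whose multidegree is divisible by $q$.
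\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:binomial}}]
Let $L:=M_{\geq p}(p-1)$, which is generated in degree one by $L_1=M_p$. By Proposition~\ref{prop:low} and Lemma~\ref{lem:basic}$(ii)$, we have $t_i(M_{\geq p})\leq i+p$ for $i\leq p$. Therefore
\[
t_i^T(L)\leq i+1\quad\text{for }0\leq i\leq p.
\]
By Proposition~\ref{prop:high}, we have $t_{p+1}(M)\geq 2^n+2>2p$. The second inequality of Lemma~\ref{lem:basic}$(ii)$ now gives $t_{p+1}(M_{\geq p})\geq 2^n+2$. Since $2^{n-1}\geq 2p$, we get
\[
t_{p+1}^T(L)\geq 2^n-p+3\geq 2^{n-1}+p+3.
\]

Write $T\ltimes L=R/I$ with $R=T[y_1,\ldots,y_g]$, where the $y_j$ map to the elements of $\mathcal B$ that lie in $M_p$. The ideal $I$ contains no linear form. Lemma~\ref{lem:idealization} with $e=1$ shows that $R/I$ satisfies $N_p$ and that $t_{p+1}(R/I)\geq 2^{n-1}+p+1$.

The monomials of $T$, together with the elements of $\mathcal B$ of degree at least $p$, form a basis of $T\ltimes L$. By Lemma~\ref{lem:basis}, each monomial of $R$ maps to an element of this basis or to zero. So every graded component of $I$ is spanned by monomials and differences of monomials. As $I$ is generated in degree two, it has generators of the required form.

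It remains to count the variables. The ring $T$ has $\nu\leq 2^{5p}(n+1)$ variables, and $g=\dim_\kk M_p\leq\nu^p\dim_\kk Q_0\leq 2^{12p}\nu^p$. Thus $R$ has
\[
\nu+g\leq 2^{13p}\nu^p\leq\big(2^{5p+13}(n+1)\big)^p
\]
variables. For the last assertion of the theorem, let $n$ be the largest integer for which this bound is at most $N$. Then adjoin unused variables, which does not change the graded Betti numbers.
\end{proof}

\begin{remark}
Theorem~\ref{thm:binomial} allows the number of linear steps to grow with the number of variables. Taking $n=2^{p+1}-1$ gives an ideal in $N=2^{20p^2}$ variables that satisfies $N_p$ and has regularity at least $2^{2^{p+1}-2}$. Hence even $\sqrt{(\log_2N)/20}$ linear steps do not force a bound on the regularity that is polynomial in $N$.
\end{remark}

\section{Prime ideals with linear syzygies}\label{sect:prime}

The proof of Theorem~\ref{thm:prime} has two steps. We first pass to a standard graded domain whose first $p$ syzygy modules are generated in bounded degrees, following McCullough and Peeva~\cite{MP}. We then make these syzygies linear by an ordinary Veronese embedding, whose degree depends only on $p$.

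\begin{lemma}\label{lem:domain}
Let $A$ be a domain, let $0\neq y\in A$, and let $e\geq 1$. Then $A[u,v]/(uv^e-y)$ is a domain containing $A$.
\end{lemma}
\begin{proof}
Suppose that $vh=(uv^e-y)h'$ in $A[u,v]$. Reducing modulo $v$ shows that $v$ divides $h'$, so $h\in(uv^e-y)$. Thus $v$ is a nonzerodivisor on the quotient. Inverting $v$ turns the quotient into the domain $A[v,v^{-1}]$.
\end{proof}

\begin{proposition}\label{prop:rees}
Let $S$ be a polynomial ring in $N$ variables, and let $I\subset S$ be an ideal such that $S/I$ satisfies $N_{p+1}$ and $t_{p+2}(S/I)\geq 3(p+2)$. Then there is a standard graded domain $A$, which is a quotient of a polynomial ring in at most $N^2+2N+2$ variables, such that
\[
t_i(A)\leq 3i+3\quad\text{for }0\leq i\leq p,
\qquad\text{and}\qquad
t_{p+1}(A)\geq t_{p+2}(S/I)+1.
\]
\end{proposition}
\begin{proof}
Let $f_1,\ldots,f_g$ be quadrics that generate $I$ minimally, so that $2g\leq N^2+N$. Consider the Rees-like algebra
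\[
D:=S[It,t^2]=\bigoplus_{j\geq 0}\big(S\,t^{2j}\oplus I\,t^{2j+1}\big)\subset S[t],
\]
graded by $\deg t=1$. It is a domain. It is also a quotient of $S[y_1,\ldots,y_g,w]$, where $y_j\mapsto f_jt$ has degree $3$ and $w\mapsto t^2$ has degree $2$.

The element $w$ is a nonzerodivisor on $D$, and $D/wD\cong S\ltimes I(-1)$. So the graded Betti numbers of $D$ over $S[y_1,\ldots,y_g,w]$ are those of $S\ltimes I(-1)$ over $S[y_1,\ldots,y_g]$. We have $t_i^S(I(-1))=t_{i+1}(S/I)+1$. This number is at most $i+3$ for $i\leq p$, and it exceeds $3(p+2)$ for $i=p+1$. Lemma~\ref{lem:idealization} with $e=3$ now gives the two asserted bounds for $D$.

To obtain a standard grading, introduce variables $u_0,v_0,\ldots,u_g,v_g$ of degree one, and make the substitution
\[
w\mapsto u_0v_0,\qquad y_j\mapsto u_jv_j^2\quad(1\leq j\leq g).
\]
This defines a degree-preserving map $S[y_1,\ldots,y_g,w]\to S[u_0,v_0,\ldots,u_g,v_g]$. The map is flat, because each map $\kk[y]\to\kk[u,v]$ with $y\mapsto uv^e$ is flat. Let $A$ be the base change of $D$. A minimal free resolution of $D$ base changes to a minimal free resolution of $A$, so the graded Betti numbers are unchanged. The ring $A$ arises from $D$ by $g+1$ applications of Lemma~\ref{lem:domain}, and hence is a domain. The number of variables is $N+2g+2\leq N^2+2N+2$.
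\end{proof}

\begin{proposition}\label{prop:veronese}
Let $A$ be a quotient of a polynomial ring $S$ by a proper homogeneous ideal, and suppose that $t_i^S(A)\leq 3i+3$ for $0\leq i\leq p$. Let $\xi$ be a new variable of degree one, and put $d:=p+3$. Then the Veronese subring $A[\xi]^{(d)}$, presented over $\Sym(A[\xi]_d)$, satisfies $N_p$, and
\[
\reg\big(A[\xi]^{(d)}\big)\geq\reg(A)/d.
\]
\end{proposition}
\begin{proof}
Put $S':=S[\xi]$ and $A':=A[\xi]$, and let $G$ be the minimal $S'$-free resolution of $A'$. For $j\leq p$, the module $G_j^{(d)}$ is a sum of modules $(S')^{(d,-e)}$ with $e\leq 3j+3$. If $j\leq i\leq p$ and $t\geq i+2$, then
\[
(dt-e)-\big((i-j+1)d+(i-j)\big)\geq(j+1)(d-3)-(i-j)\geq 0.
\]
By Lemma~\ref{lem:green}, we have $t_{i-j}(G_j^{(d)})\leq i+1$ over $\Sym(S'_d)$. Lemma~\ref{lem:basic}$(i)$ then gives $t_i((A')^{(d)})\leq i+1$ over $\Sym(S'_d)$ for $i\leq p$. By~\eqref{eq:exterior}, the same bound holds over $\Sym(A'_d)$. This is property $N_p$.

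For the second assertion we use the description of regularity by local cohomology. Choose $i\geq 0$ and $s$ such that $H^i_\mm(A)_s\neq 0$ and $i+s=\reg(A)$. The module
\[
H^{i+1}_{(\mm,\xi)}(A')\cong H^i_\mm(A)\otimes_\kk\xi^{-1}\kk[\xi^{-1}]
\]
is nonzero in every degree at most $s-1$. Local cohomology commutes with taking Veronese submodules~\cite{GW}. So the $(i+1)$st local cohomology of $(A')^{(d)}$ is nonzero in degree $\lfloor(s-1)/d\rfloor$. Hence
\[
\reg\big((A')^{(d)}\big)\geq i+1+\Big\lfloor\frac{s-1}{d}\Big\rfloor\geq i+\frac{s}{d}\geq\frac{\reg(A)}{d}.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:prime}}]
Fix $p$ and let $n$ be large. All implied constants below depend only on $p$. Apply Theorem~\ref{thm:binomial} with $p+1$ in place of $p$. It gives an ideal $I$ in a polynomial ring $S$ with $O(n^{p+1})$ variables such that $S/I$ satisfies $N_{p+1}$ and $t_{p+2}(S/I)\geq 2^{n-1}+p+2$.

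Proposition~\ref{prop:rees} turns it into a standard graded domain $A$ with $O(n^{2(p+1)})$ generators, such that $t_i(A)\leq 3i+3$ for $i\leq p$ and $\reg(A)\geq 2^{n-1}$. By Proposition~\ref{prop:veronese}, the domain $A[\xi]^{(p+3)}$ satisfies $N_p$ and has regularity at least $2^{n-1}/(p+3)$. It is the quotient of a polynomial ring in $O(n^{2(p+1)(p+3)})$ variables by a homogeneous prime ideal.

Adjoining unused variables preserves both primeness and the graded Betti numbers. The theorem therefore holds with any positive $\varepsilon<1/\big(2(p+1)(p+3)\big)$.
\end{proof}

\section{Conclusion}\label{sect:concl}

Theorems~\ref{thm:binomial} and~\ref{thm:prime} show that the small regularity of $2K_2$-free graphs depends essentially on the generators being monomials. For binomial ideals and for prime ideals, no fixed number of linear steps gives a polynomial bound. We end with three questions that the construction leaves open.

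We do not claim that our lower bounds are sharp. The general upper bound for ideals generated by quadrics is doubly exponential in the number of variables~\cite{CS}, and a chain of squaring maps produces only one exponential.

\begin{problem}
Fix $p\geq 2$. Are there ideals in $N$ variables that satisfy $N_p$ and have regularity at least $2^{2^{N^{\varepsilon}}}$ for some $\varepsilon>0$?
\end{problem}

The ideals of Theorem~\ref{thm:binomial} are binomial but not prime, while those of Theorem~\ref{thm:prime} are prime but are not constructed as binomial ideals. It would be interesting to have both properties at once.

\begin{problem}
Is the regularity of a toric ideal satisfying $N_2$ bounded by a polynomial in the number of variables?
\end{problem}

Finally, a Koszul algebra $R/I$ satisfies $t_i(R/I)\leq 2i$ for all $i$; see~\cite{ACI}. Its regularity is thus at most $N$, and our examples are not Koszul once $N$ is large. Problem~\ref{prob:CKV} still makes sense in this smaller class, which contains the quotients by edge ideals.

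\begin{problem}
Is there a family of Koszul algebras with $N$ generators that satisfy $N_2$ and whose regularity grows linearly in $N$?
\end{problem}

\begin{thebibliography}{00}

\bibitem{ACI} L.L.~Avramov, A.~Conca and S.B.~Iyengar,
\emph{Subadditivity of syzygies of Koszul algebras,}
Math. Ann., 361, (2015), 511--534.

\bibitem{BS} D.~Bayer and M.~Stillman,
\emph{On the complexity of computing syzygies,}
J. Symbolic Comput., 6, (1988), 135--147.

\bibitem{BES} C.~Berkesch, D.~Erman and G.G.~Smith,
\emph{Virtual resolutions for a product of projective spaces,}
Algebr. Geom., 7, (2020), 460--481.

\bibitem{BC} T.~B\i y\i ko\u{g}lu and Y.~Civan,
\emph{Castelnuovo-Mumford regularity of graphs,}
arXiv:1503.06018, (2015).

\bibitem{BCR} W.~Bruns, A.~Conca and T.~R\"omer,
\emph{Koszul homology and syzygies of Veronese subalgebras,}
Math. Ann., 351, (2011), 761--779.

\bibitem{CS} G.~Caviglia and E.~Sbarra,
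\emph{Characteristic-free bounds for the Castelnuovo-Mumford regularity,}
Compos. Math., 141, (2005), 1365--1373.

\bibitem{CKV1} A.~Constantinescu, T.~Kahle and M.~Varbaro,
\emph{Linear syzygies, flag complexes, and regularity,}
Collect. Math., 67, (2016), 357--362.

\bibitem{CKV2} A.~Constantinescu, T.~Kahle and M.~Varbaro,
\emph{Linear syzygies, hyperbolic Coxeter groups and regularity,}
Compos. Math., 155, (2019), 1076--1097; arXiv:1705.01802.

\bibitem{DHS} H.~Dao, C.~Huneke and J.~Schweig,
\emph{Bounds on the regularity and projective dimension of ideals associated to graphs,}
J. Algebraic Combin., 38, (2013), 37--55.

\bibitem{E} D.~Eisenbud,
\emph{Commutative Algebra with a View Toward Algebraic Geometry,}
GTM 150, Springer, (1995).

\bibitem{EGHP} D.~Eisenbud, M.~Green, K.~Hulek and S.~Popescu,
\emph{Restricting linear syzygies: algebra and geometry,}
Compos. Math., 141, (2005), 1460--1478.

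\bibitem{EHU} D.~Eisenbud, C.~Huneke and B.~Ulrich,
\emph{The regularity of Tor and graded Betti numbers,}
Amer. J. Math., 128, (2006), 573--605.

\bibitem{GW} S.~Goto and K.~Watanabe,
\emph{On graded rings, I,}
J. Math. Soc. Japan, 30, (1978), 179--213.

\bibitem{G} M.~Green,
\emph{Koszul cohomology and the geometry of projective varieties, II,}
J. Differential Geom., 20, (1984), 279--289.

\bibitem{JS} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski,
\emph{Hyperbolic Coxeter groups of large dimension,}
Comment. Math. Helv., 78, (2003), 555--583.

\bibitem{Koh} J.~Koh,
\emph{Ideals generated by quadrics exhibiting double exponential degrees,}
J. Algebra, 200, (1998), 225--245.

\bibitem{MM} E.W.~Mayr and A.R.~Meyer,
\emph{The complexity of the word problems for commutative semigroups and polynomial ideals,}
Adv. Math., 46, (1982), 305--329.

\bibitem{Mc} J.~McCullough,
\emph{A polynomial bound on the regularity of an ideal in terms of half of the syzygies,}
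Math. Res. Lett., 19, (2012), 555--565.

\bibitem{MP} J.~McCullough and I.~Peeva,
\emph{Counterexamples to the Eisenbud-Goto regularity conjecture,}
J. Amer. Math. Soc., 31, (2018), 473--496.

\bibitem{U} B.~Ullery,
\emph{Designer ideals with high regularity,}
Math. Res. Lett., 21, (2014), 1215--1225.

\end{thebibliography}
\end{document}
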